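\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{algorithm}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pE}{\widetilde{\mathbb{E}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mech}{\mathcal{M}}
\newcommand{\univ}{\mathcal{U}}
\newcommand{\queries}{\mathcal{Q}}
\newcommand{\trunc}{\textsc{Truncate}}
\newcommand{\sweep}{\textsc{Sweep}}
\newcommand{\boost}{\textsc{Boost}}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\marg}{marg}
\DeclareMathOperator{\parity}{par}

\begin{document}
\title{Sharper Private Release of Marginals in Polynomial Time\\ via Tensor Trains and Sums of Squares}
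\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Take a database with $n$ rows and $d$ binary columns. A $k$-way marginal counts the rows that have prescribed values in $k$ prescribed columns. Given exponential time, a differentially private mechanism can release these counts with error $\tilde O(\sqrt n\,d^{1/4})$. In polynomial time, Dwork, Nikolov and Talwar achieved $\tilde O(\sqrt n\,d^{\lceil k/2\rceil/4})$. Cohen-Addad et al.\ later achieved $\tilde O(\sqrt n\,d^{k/8})$ on average over uniformly random queries.

We remove $k$ from the exponent whenever the query distribution is uniform or, more generally, a product distribution. Our mechanism runs in time $\poly(n,d,k)$ and has average error $O(k^{3/4}(\sqrt n\,d^{1/4}+n^{3/4}))$ for fixed privacy parameters. For every fixed $k\ge2$, this is optimal among all private mechanisms when $n\le d$. For arbitrary query distributions, and also in the worst case over queries, we achieve error $\tilde O(\sqrt n\,d^{k/8})$ in time $\poly(n,d^k)$. This is a polynomial improvement on the bound of Dwork, Nikolov and Talwar for every odd $k\geq 3$.

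The first mechanism compresses the table of marginals one index at a time, using private principal component analysis. The second combines private boosting with a bound on the mean width of a sum-of-squares relaxation.
\end{abstract}

\section{Introduction}

Tables of low order marginals are among the most common summaries of sensitive data, and releasing them is a standard test problem for differential privacy~\cite{DMNS}. The database has $n$ rows in $\{\pm1\}^d$. A $k$-way marginal query asks how many rows satisfy a conjunction of $k$ literals, where a literal fixes the value of one attribute. We write $\err(q)$ for the additive error of a mechanism on the query $q$. We would like this error to be at most $\alpha n$, for $n$ as small as possible.

If running time is ignored, error $\tilde O(\sqrt n\,d^{1/4})$ is achievable~\cite{HR,NTZ}, so $n=\tilde O(\sqrt d/\alpha^2)$ rows suffice.\footnote{In informal statements $k$, $\eps$ and $\delta$ are fixed, and $\tilde O$ hides logarithmic factors.} Efficient mechanisms have needed far more. The main theorem of Dwork, Nikolov and Talwar~\cite{DNT} gives, for any distribution on queries, average error $O(\sqrt n\,d^{\lceil k/2\rceil/4})$ in time $\poly(n,d^k)$. They also obtain this bound in the worst case, up to logarithmic factors. For the uniform distribution, Cohen-Addad, d'Orsi, Epasto, Mirrokni and Zhong~\cite{CDEMZ} improved the error to $\tilde O(\sqrt n\,d^{k/8})$, which corresponds to $n=\tilde O(d^{k/4}/\alpha^2)$. They suggested that the remaining gap is related to the conjectured hardness of computing injective norms of random tensors.

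Our main result is that this gap disappears for $n\le d$, and that for larger $n$ the exponents need not grow with $k$. Call a distribution on marginals a \emph{product distribution} if the $k$ literals are drawn independently, each from its own distribution. Throughout, $0<\eps\le1$, $0<\delta\le1/2$, $2\le k\le d$, and
\[
c=c(\eps,\delta)=\frac{\sqrt{\ln(1/\delta)}}{\eps}.
\]

\begin{theorem}\label{thm:main}
Let $p$ be a product distribution on $k$-way marginals or, if $k\le\sqrt d$, the uniform distribution. There is an $(\eps,\delta)$-differentially private mechanism $\mech$ such that, for every database with $n$ rows,
\[
\sqrt{\E_\mech\E_{q\sim p}[\err(q)^2]}
=O\Big(k^{3/4}\Big(\sqrt{cn}\;d^{1/4}+\min\big\{c^{1/4}n^{3/4},\;c^{1/3}n^{2/3}d^{1/6}\big\}\Big)\Big).
\]
The mechanism outputs a synopsis in time $\poly(n,d,k)$, and each query is answered from the synopsis in time $\poly(n,d,k)$.
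\end{theorem}

For fixed $k$, average error $\alpha n$ therefore needs only
\[
n=O\big(\sqrt d/\alpha^2+\min\{1/\alpha^4,\ \sqrt d/\alpha^3\}\big)
\]
rows. For $k\ge3$, Theorem~\ref{thm:main} is polynomially better than~\cite{DNT,CDEMZ} whenever $n$ lies polynomially inside the interval from $\sqrt d$ to $\max\{d^{k/2},d^{3k/4-1}\}$. The running time is also polynomial in $k$, rather than in $d^k$.

When $n\le cd$ the first term dominates. That term is tight up to a constant depending on $k$, as the following adaptation of known fingerprinting bounds shows.

\begin{theorem}\label{thm:lower}
Fix $k\ge2$ and $\gamma\ge1$. Let $d$ be large enough, $\eps=1$, $\delta=d^{-\gamma}$, and $c\sqrt d\le n\le d^{3/2}$. Every $(\eps,\delta)$-differentially private mechanism has, on some database with $n$ rows, root mean squared error $\Omega_k(\sqrt{cn}\,d^{1/4})$ under the uniform distribution on $k$-way marginals.
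\end{theorem}

Our second mechanism makes no assumption on the distribution of queries.

\begin{theorem}\label{thm:worst}
There is an $(\eps,\delta)$-differentially private mechanism $\mech$, running in time $\poly(n,d^k)$, such that for every database with $n$ rows
\[
\E_\mech\max_q\,\err(q)=O\big(\sqrt{cn}\;d^{k/8}\log(nd^k)\big),
\]
where the maximum is over all $k$-way marginals.
\end{theorem}

For odd $k$, this improves both theorems of~\cite{DNT} by a factor $d^{1/8}$, up to logarithms. For example, all $3$-way marginals can be released from $\tilde O(d^{3/4}/\alpha^2)$ rows instead of $\tilde O(d/\alpha^2)$. For even $k$ and arbitrary distributions, we do not improve the exponent of~\cite{DNT}.

\subsection{Techniques}

The mechanisms of~\cite{DNT,CDEMZ} add noise to the whole table and then try to remove it by projection. This leaves them with a tensor denoising problem, for which $d^{k/4}$ is the conjectured threshold of efficient algorithms. A private mechanism is not obliged to pose that problem: it may consult the data repeatedly, and use each answer to shrink the next question.

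Under a product distribution, the suitably weighted table is an average of tensors $u_1(x)\otimes\dots\otimes u_k(x)$ whose factors have norm at most $1$. Suppose we project one factor onto the top $r$ eigenvectors of its second moment matrix. The squared error in the whole table is then at most the largest discarded eigenvalue, hence at most $1/r$, however many other factors there are. Two compressed factors can be merged into a vector of dimension $r^2$ and compressed again. After $2k$ such steps each row has become a vector in $\R^r$, whose mean is cheap to release. No step handles vectors of dimension above $\max\{2d,r^2\}$, and the noise in a step costs only the square root of the dimension.

For Theorem~\ref{thm:worst} we keep the plan of~\cite{DNT}: find an efficient relaxation of small mean width, and then boost. Their relaxation flattens the table into a matrix, which is lopsided when $k$ is odd. We use a sum-of-squares relaxation and bound its width under \emph{every} weighting of the queries. The same bound gives the generalization needed for boosting, so no compression of the synopsis is required.

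\subsection{Related Work}

Besides~\cite{DNT,CDEMZ}, the work closest to Theorem~\ref{thm:main} is that of Boedihardjo, Strohmer and Vershynin~\cite{BSV}. They apply private principal component analysis to the rows and then partition the projected data. They also show that second moments control the average error of higher order marginals. For fixed $k$, they obtain average error $o(n)$ in polynomial time once $n$ is slightly superlinear in $d$, with pure privacy and synthetic data. However, their relative error decays only as an inverse power of $\log n$. Our compression of a single factor is in the same spirit. Applying it recursively, in place of the partition, is what yields polynomial and optimal rates. We do not produce synthetic data.

The recursion is a private analogue of the tensor train algorithm of Oseledets~\cite{Ose} and of tomography for matrix product states~\cite{Cramer,Bakshi}. Each step uses the noisy covariance method of Dwork, Talwar, Thakurta and Zhang~\cite{DTTZ}.

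Another line of work uses learning theory. For average error under product or symmetric distributions on conjunctions, it needs $d^{O(\log(1/\alpha))}$ rows; see Feldman and Kothari~\cite{FK}, who improve on~\cite{GHRU}. For worst-case error, Thaler, Ullman and Vadhan~\cite{TUV} need $d^{O(\sqrt k)}$ rows when $\alpha$ is constant. This is better than Theorem~\ref{thm:worst} when $k$ is large and $\alpha$ is not small. Chandrasekaran et al.~\cite{CTUW} reach $d^{0.51}$ rows in time $\exp(d^{1-\Omega(1/\sqrt k)})$.

The ingredients of our width bound come from refutation algorithms for XOR formulas. They are the Cauchy--Schwarz step for odd arity~\cite{AOW,BM}, the separation of heavy and light pairs~\cite{AGK}, and diagonal reweighting~\cite{HKM}. For odd arity, the semirandom bounds in~\cite{AGK,HKM} lose a higher power of the accuracy than we can afford, so we give a full proof. The boosting scheme is that of Dwork, Rothblum and Vadhan~\cite{DRV}. Theorem~\ref{thm:lower} applies the composition idea of Bun, Ullman and Vadhan~\cite{BUV} to a bound of Steinke and Ullman~\cite{SU}.

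\section{Preliminaries}

\subsection{Notation}

We write $\|\cdot\|$ for the Euclidean norm of a vector or tensor and for the operator norm of a matrix. The Frobenius norm of a matrix is $\|\cdot\|_F$, and $\mathbf 1_a$ is the standard basis vector with index $a$. The universe is $\univ=\{\pm1\}^d$. For a database $D=(x^1,\dots,x^n)\in\univ^n$ and a function $f$ on $\univ$, let $\avg_D f=\frac1n\sum_i f(x^i)$. As usual, running times treat Gaussian sampling and eigendecomposition as exact operations of polynomial cost.

\subsection{Differential Privacy}

The size $n$ is public, and two databases are \emph{neighboring} if they differ in one row.

\begin{definition}
A mechanism $\mech$ is $(\eps,\delta)$-differentially private if $\Pr[\mech(D)\in S]\le e^\eps\Pr[\mech(D')\in S]+\delta$ for all neighboring $D,D'$ and all events $S$. It is $\rho$-zCDP if, for all neighboring $D,D'$ and all $a>1$, the R\'enyi divergence of order $a$ between $\mech(D)$ and $\mech(D')$ is at most $\rho a$.
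\end{definition}

\begin{lemma}[\cite{BS}]\label{lm:zcdp}
Adding independent $N(0,\sigma^2)$ noise to the coordinates of a function of $\ell_2$ sensitivity $\Delta$ is $\Delta^2/(2\sigma^2)$-zCDP. An $(\eps_0,0)$-differentially private mechanism is $\eps_0^2/2$-zCDP. The parameter $\rho$ adds under adaptive composition and is preserved by post-processing. A $\rho$-zCDP mechanism is $(\rho+2\sqrt{\rho\ln(1/\delta)},\delta)$-differentially private.
\end{lemma}

In our range of $\eps$ and $\delta$, the last statement shows that $\frac1{8c^2}$-zCDP implies $(\eps,\delta)$-differential privacy.

\subsection{Marginals, Parities and Error}

A function $q:\univ\to[-1,1]$ defines the linear query $q(D)=n\avg_Dq$. The \emph{mean squared error} (MSE) of a mechanism under a distribution $p$ on queries is $\E_\mech\E_{q\sim p}[\err(q)^2]$. For $S\subseteq[d]$ with $|S|=k$ and $\beta\in\{\pm1\}^S$, marginals and parities are given by
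\[
\marg_{S,\beta}(x)=\prod_{i\in S}\frac{1+\beta_ix_i}2,\qquad \parity_S(x)=\prod_{i\in S}x_i .
\]
Each family determines the other (see~\cite{BCDKMT}):
\begin{equation}\label{eq:fourier}
\marg_{S,\beta}=2^{-k}\sum_{S'\subseteq S}\Big(\prod_{i\in S'}\beta_i\Big)\parity_{S'},
\qquad
\parity_S=\sum_{\beta}\Big(\prod_{i\in S}\beta_i\Big)\marg_{S,\beta}.
\end{equation}

\subsection{Convex Geometry and Random Matrices}

The \emph{mean width} of a bounded set $L$ is $\ell^*(L)=\E\sup_{y\in L}\langle g,y\rangle$, where $g$ is a standard Gaussian vector. We use the following known results.

\begin{theorem}[Grothendieck's inequality; see~\cite{Pisier}]\label{thm:groth}
For every real matrix $H$ and all unit vectors $v_a,w_b$ in a Euclidean space,
$\sum_{a,b}H_{ab}\langle v_a,w_b\rangle\le2\max_{\xi_a,\zeta_b\in\{\pm1\}}\sum_{a,b}H_{ab}\xi_a\zeta_b$.
\end{theorem}

\begin{lemma}\label{lm:matrices}
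All matrices below are $M\times M$.
\begin{enumerate}
\item[(a)] {\rm\cite{Ver}} If $G$ has independent standard Gaussian entries, then $\E\|G\|\le2\sqrt M$.
\item[(b)] {\rm\cite{Tropp12}} If $G$ has independent centered Gaussian entries, and the variances in each row and in each column sum to at most $\theta$, then $\Pr[\|G\|\ge t]\le2M\exp(-t^2/(2\theta))$.
\item[(c)] {\rm\cite[Theorem I]{Tropp16}} Let $Y_i$ be independent mean zero matrices. Put $C_M=4(1+2\lceil\ln 2M\rceil)$ and $v=\max\{\|\sum_i\E Y_iY_i^T\|,\|\sum_i\E Y_i^TY_i\|\}$. Then
\[
\E\Big\|\sum_iY_i\Big\|\le\sqrt{C_Mv}+C_M\big(\E\max_i\|Y_i\|^2\big)^{1/2}.
\]
\end{enumerate}
\end{lemma}

\section{The \sweep\ Algorithm for Product Distributions}

In this section we fix a rank $r\ge1$ and the noise level $\tau=7c\sqrt k/n$.

\subsection{Private Truncation}

\begin{algorithm}[ht]
\caption{\trunc$(f)$}
\begin{algorithmic}
\REQUIRE \emph{(Public)} a map $f:\univ\to\R^M$ with $\|f(x)\|\le1$ for all $x$. \emph{(Private)} database $D$.
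\STATE Let $C=\avg_D ff^T$, and sample an $M\times M$ standard Gaussian matrix $G$.
\STATE Let $\tilde C=C+\tau(G+G^T)/2$.
\STATE \textbf{Output} the matrix $B$ whose rows are the top $\min\{r,M\}$ orthonormal eigenvectors of $\tilde C$.
\end{algorithmic}
\end{algorithm}

The next lemma says that replacing $f$ by $Bf$ does little harm, whatever $f$ is tensored with.

\begin{lemma}\label{lm:trunc}
\trunc\ is $2/(n\tau)^2$-zCDP. For every vector valued map $g$ with $\|g(x)\|\le1$ for all $x$,
\[
\E\Big[\|\avg_D f\otimes g\|^2-\|\avg_D (Bf)\otimes g\|^2\Big]\le\frac1r+4\tau\sqrt M .
\]
\end{lemma}

\begin{proof}
Changing one row moves $C$ by at most $2/n$ in Frobenius norm, and $B$ is a function of $C+\tau G$. Privacy follows from Lemma~\ref{lm:zcdp}.

Let $Q=I-B^TB$ be the projection onto the discarded directions. By Pythagoras, the quantity in brackets equals $\|\avg_D(Qf)\otimes g\|^2$. For each coordinate $g_b$ of $g$ and each unit vector $v$, Cauchy--Schwarz gives
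\[
\big(\avg_D\langle v,Qf\rangle g_b\big)^2\le (v^TQCQv)\,\avg_Dg_b^2\le\|QCQ\|\,\avg_Dg_b^2 .
\]
Maximizing over $v$ and summing over $b$ yields $\|\avg_D(Qf)\otimes g\|^2\le\|QCQ\|$.

If $M\le r$ then $Q=0$ and we are done. Otherwise, write $\lambda_{r+1}$ for the $(r+1)$-st largest eigenvalue, and note that $\|\tilde C-C\|\le\tau\|G\|$. For a unit vector $v$ in the range of $Q$, Weyl's inequality gives
\[
v^TCv\le\lambda_{r+1}(\tilde C)+\tau\|G\|\le\lambda_{r+1}(C)+2\tau\|G\|.
\]
Since $C$ is positive semidefinite with trace at most $1$, we have $\lambda_{r+1}(C)\le1/r$. Lemma~\ref{lm:matrices}(a) completes the proof.
\end{proof}

\subsection{Compressing One Factor at a Time}

We work in slightly greater generality than marginals. For $j\in[k]$, let $p_j$ be a distribution whose support $\Phi_j$ consists of at most $m$ efficiently computable functions $\univ\to[-1,1]$. A query is a tuple $q=(\phi_1,\dots,\phi_k)$ with $\phi_j\in\Phi_j$. It stands for the function $\prod_j\phi_j$, and has probability $p(q)=\prod_jp_j(\phi_j)$. For marginals the $\phi_j$ are literals and $m=2d$. Define
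\[
u_j(x)=\Big(\sqrt{p_j(\phi)}\,\phi(x)\Big)_{\phi\in\Phi_j},
\]
so that $\|u_j(x)\|\le1$.

\begin{algorithm}[ht]
\caption{\sweep}
\begin{algorithmic}
\REQUIRE \emph{(Public)} $p_1,\dots,p_k$ and the rank $r$. \emph{(Private)} database $D$.
\STATE Let $z_0$ be the constant map $1$.
\FOR{$j=1$ \TO $k$}
\STATE Let $A_j=\trunc(u_j)$.
\STATE Let $B_j=\trunc(z_{j-1}\otimes A_ju_j)$.
\STATE Define the map $z_j(x)=B_j\big(z_{j-1}(x)\otimes A_ju_j(x)\big)$.
\ENDFOR
\STATE Let $\hat z=\avg_Dz_k+\tau g$, where $g$ is a standard Gaussian vector.
\STATE \textbf{Output} the synopsis $(A_1,B_1,\dots,A_k,B_k,\hat z)$.
\end{algorithmic}
\end{algorithm}

To answer $q=(\phi_1,\dots,\phi_k)$ from the synopsis, set $s_0=1$, compute
\[
s_j=B_j\big(s_{j-1}\otimes A_j\mathbf 1_{\phi_j}\big)\big/\sqrt{p_j(\phi_j)}\qquad(j=1,\dots,k),
\]
and return $n\langle s_k,\hat z\rangle$.

\begin{theorem}\label{thm:sweep}
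Algorithm \sweep
\begin{enumerate}
\item is $(\eps,\delta)$-differentially private;
\item runs, and answers each query, in time $\poly(n,d,m,k,r)$;
\item has MSE under $p$ at most
$\displaystyle n^2\Big(\frac{2k}r+4k\tau\sqrt m+4k\tau\sqrt{r\min\{r,m\}}+r\tau^2\Big)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The matrices $A_j$ and $B_j$ have orthonormal rows. By induction, every map passed to \trunc, and every $z_j$, has norm at most $1$ on all of $\univ$. These maps depend on $D$ only through earlier outputs. The release of $\hat z$ has sensitivity $2/n$, so it is also $2/(n\tau)^2$-zCDP. Composing the $2k+1$ steps gives
\[
\rho=\frac{2(2k+1)}{49c^2k}\le\frac6{49c^2}\le\frac1{8c^2},
\]
which proves claim 1.

Each $u_j$ has dimension at most $m$, and each $z_{j-1}\otimes A_ju_j$ has dimension at most $r\min\{r,m\}$. This proves claim 2.

For claim 3, let $y=\avg_D u_1\otimes\dots\otimes u_k$, so that $y_q=\sqrt{p(q)}\,q(D)/n$. Define $V_0=1$ and $V_j=B_j(V_{j-1}\otimes A_j)$, and let $V=V_k$. By induction, $V_j$ has orthonormal rows and $z_j=V_j(u_1\otimes\dots\otimes u_j)$. In the same way $s_k=V\mathbf 1_q/\sqrt{p(q)}$. Thus $\hat z=Vy+\tau g$, and the answer to $q$ is $n(V^T\hat z)_q/\sqrt{p(q)}$. Consequently
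\begin{align}
\frac1{n^2}\sum_qp(q)\err(q)^2
&=\|y-V^T\hat z\|^2=\|(I-V^TV)y-\tau V^Tg\|^2\notag\\
&=\|y\|^2-\|Vy\|^2+\tau^2\|g\|^2. \label{eq:split}
\end{align}
The last term has expectation at most $r\tau^2$.

To bound the other two terms, let $y^{(j)}=\avg_Dz_j\otimes u_{j+1}\otimes\dots\otimes u_k$. Then $y^{(0)}=y$ and $y^{(k)}=Vy$. We pass from $y^{(j-1)}$ to $y^{(j)}$ by applying $A_j$ to the factor $u_j$, and then $B_j$ to the factor $z_{j-1}\otimes A_ju_j$. In both steps the product of the remaining factors has norm at most $1$, and the order of the factors does not affect norms. Applying Lemma~\ref{lm:trunc} to each step, conditionally on all earlier outputs, we get
\[
\E\big[\|y^{(j-1)}\|^2-\|y^{(j)}\|^2\big]\le\frac2r+4\tau\sqrt m+4\tau\sqrt{r\min\{r,m\}}.
\]
Summing over $j$ and substituting into~\eqref{eq:split} proves claim 3.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
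Let $p$ be a product distribution and $m=2d$. If $\tau\sqrt m\ge1$, answer $0$ to every query, for an MSE of at most $n^2\tau\sqrt m$. Otherwise run \sweep\ with the better of the two ranks $r=\lceil\tau^{-1/2}\rceil$ and $r=\lceil(\tau\sqrt m)^{-2/3}\rceil$, both of which are $O(n)$. In all cases the MSE is
\[
O\Big(kn^2\big(\tau\sqrt m+\min\{\tau^{1/2},(\tau\sqrt m)^{2/3}\}\big)\Big).
\]
Substituting $\tau=7c\sqrt k/n$ and taking square roots gives the stated bound.

For the uniform distribution, let every $p_j$ be uniform on the $2d$ literals, and add a uniformly random permutation $\pi$ of $[k]$ to the synopsis. To answer $(S,\beta)$, sort its literals by attribute, permute them by $\pi$, and answer the resulting tuple. For uniform $(S,\beta)$, this tuple is distributed as a sample from $p_1\times\dots\times p_k$ conditioned on having distinct attributes. When $k\le\sqrt d$, that event has probability at least $1-\binom k2/d\ge1/2$. So the MSE at most doubles.
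\end{proof}

The same synopsis also serves any other distribution $p'$ on the support of $p$. By Cauchy--Schwarz, its average absolute error under $p'$ is at most $(\sum_qp'(q)^2/p(q))^{1/2}$ times the bound of Theorem~\ref{thm:main}.

\subsection{A Matching Lower Bound}

For a database $D$ we write $\bar D$ for the mean of its rows.

\begin{theorem}[\cite{SU}]\label{thm:su}
There are constants $c_1,C_1>0$ such that the following holds for all large enough $n_0$ and all $2^{-c_1n_0}\le\delta\le n_0^{-3/2}$. If a $(1,\delta)$-differentially private mechanism $\mech:(\{\pm1\}^{d'})^{n_0}\to[-1,1]^{d'}$ satisfies $\E\|\mech(D)-\bar D\|_1\le d'/10$ for every $D$, then $d'\le C_1n_0^2/\ln(1/\delta)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $d'$ be the largest power of two that is at most $d/3$. Let $n_0=\lfloor c_0\sqrt{d'\ln(1/\delta)}\rfloor$, where $c_0=\min\{1,(2C_1)^{-1/2}\}$. For large $d$, Theorem~\ref{thm:su} rules out expected $\ell_1$ error $d'/10$ on databases with $n_0$ rows.

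Consider the vectors $(\E\|\mech(D)-\bar D\|_1)_D$, as $\mech$ ranges over private mechanisms with outputs in $[-1,1]^{d'}$. They form a convex set, since mixtures of private mechanisms are private. This set misses the convex set of vectors with all coordinates at most $d'/10$. A separating hyperplane gives a distribution $\mu$ on databases under which every such mechanism has expected $\ell_1$ error at least $d'/10$. Clipping to $[-1,1]$ cannot increase error, so by Cauchy--Schwarz every real valued $(1,\delta)$-private mechanism satisfies
\begin{equation}\label{eq:hard}
\E_{D\sim\mu}\E\|\mech(D)-\bar D\|^2\ge d'/100 .
\end{equation}

Let $t=\lfloor n/n_0\rfloor$. For large $d$ we have $1\le t\le d'$, so we can pick distinct rows $h_1,\dots,h_t$ of a $d'\times d'$ Hadamard matrix. Split the attributes into blocks of sizes $d'$, $d'$ and $d-2d'$. Draw $D_1,\dots,D_t$ independently from $\mu$. Build $D$ by including the row $(h_i,x,1,\dots,1)$ for each $i$ and each row $x$ of $D_i$, and then adding $n-tn_0$ all-ones rows.

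Call a $k$-set $S$ \emph{useful} if it has one attribute $a$ in the first block, one attribute $b$ in the second, and the rest in the third. An $\Omega_k(1)$ fraction of all $k$-sets are useful. For such a set,
\[
\parity_S(D)=n-tn_0+Y_{ab},\qquad\text{where }Y=n_0\sum_ih_i\bar D_i^T .
\]
Suppose a private mechanism has MSE at most $\lambda^2$ on every database. By the second identity in~\eqref{eq:fourier}, it yields estimates of the parities with MSE at most $4^k\lambda^2$. Averaging over the useful sets that contain each pair $(a,b)$ gives a private estimate $\hat Y$ with $\E\|\hat Y-Y\|_F^2=O_k(d'^2\lambda^2)$.

Put $\theta_i=\hat Y^Th_i/(n_0d')$. If we regard the other $t-1$ databases as internal randomness, $\theta_i$ is a private mechanism applied to $D_i$. Also $\theta_i-\bar D_i=(\hat Y-Y)^Th_i/(n_0d')$. By~\eqref{eq:hard} and Bessel's inequality,
\[
\frac{td'}{100}\le\sum_i\E\|\theta_i-\bar D_i\|^2\le\frac{\E\|\hat Y-Y\|_F^2}{n_0^2d'}=O_k\Big(\frac{d'\lambda^2}{n_0^2}\Big).
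\]
Hence $\lambda^2=\Omega_k(tn_0^2)=\Omega_k(nn_0)=\Omega_k(cn\sqrt d)$.
\end{proof}

\section{An Efficient Relaxation for Marginals of Odd Order}\label{sec:relax}

We now turn to arbitrary weightings of the queries. Let $N=d+1$ and adopt the convention $x_0=1$. For a tuple $s$ with entries in $\{0,\dots,d\}$, let $\chi_s(x)=\prod_ix_{s_i}$. With $\queries=\{0,\dots,d\}^k$, the monomials $(\chi_s)_{s\in\queries}$ include all parities of at most $k$ attributes.

\begin{definition}
A \emph{pseudo-expectation} is a linear functional $\pE$ on the functions $\{\pm1\}^d\to\R$ of degree at most $2k$, such that $\pE1=1$ and $\pE f^2\ge0$ whenever $f$ has degree at most $k$. Let
\[
L=\big\{(\pE\chi_s)_{s\in\queries}:\pE\text{ is a pseudo-expectation}\big\}.
\]
\end{definition}

On functions of degree at most $k$, the form $(f,g)\mapsto\pE[fg]$ is a positive semidefinite inner product in which every monomial is a unit vector. In particular $L\subseteq[-1,1]^\queries$. Since $\avg_D$ is a pseudo-expectation, $L$ contains the vector of normalized true answers.

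The relaxation is also efficient. Parametrize $\pE$ by its values on the nonconstant multilinear monomials of degree at most $2k$. The feasible set lies in a cube of dimension at most $N^{2k}$, and is cut out by the condition that the Gram matrix of the multilinear monomials of degree at most $k$ is positive semidefinite. That matrix is the identity at the origin, so the set contains a ball of radius $N^{-k}$. The ellipsoid method~\cite{GLS} therefore finds a point of $L$ that minimizes a given sum of absolute values of affine functions to within $\eta$, in time polynomial in $N^k$, the input size and $\log(1/\eta)$.

\begin{theorem}\label{thm:width}
For every distribution $p$ on $\queries$, with $P=\diag(p)$,
\[
\ell^*(P^{1/2}L)=O\big(N^{k/4}\sqrt{k\ln N}\big).
\]
\end{theorem}

For $J\subseteq\queries$, let $w(J)=\E\sup_{\pE}\sum_{s\in J}\sqrt{p_s}\,g_s\,\pE\chi_s$, where the $g_s$ are independent standard Gaussians. Then $\ell^*(P^{1/2}L)=w(\queries)$, and $w$ is subadditive over disjoint unions. The first lemma is the argument of~\cite{DNT}.

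\begin{lemma}\label{lm:bilinear}
Let $I,I'$ be sets of monomials of degree at most $k$. Suppose that for each $s\in J$ we can write $\chi_s=f_sf'_s$ with $f_s\in I$ and $f_s'\in I'$. Then $w(J)\le3\sqrt{|I|+|I'|}$.
\end{lemma}

\begin{proof}
Each $\pE\chi_s$ is an inner product of the unit vectors $f_s$ and $f_s'$. By Theorem~\ref{thm:groth}, the supremum in $w(J)$ is at most twice the maximum of $\sum_{s\in J}\sqrt{p_s}\,g_s\,\xi(f_s)\zeta(f_s')$ over all $\xi:I\to\{\pm1\}$ and $\zeta:I'\to\{\pm1\}$. This is a maximum of $2^{|I|+|I'|}$ centered Gaussians of variance at most $1$, so its expectation is at most $\sqrt{2(|I|+|I'|)\ln2}$.
\end{proof}

For even $k$, splitting each tuple in half gives $w(\queries)=O(N^{k/4})$. From now on let $k=2h+1\ge3$, and set
\[
\Lambda=k\ln N,\qquad\theta=\frac1{\Lambda N^{k/2}}\le\frac1N .
\]
Write each $s\in\queries$ as $(a,u,v)$, where $a$ is a single index and $u,v$ are $h$-tuples. Call the pair $(a,u)$ \emph{heavy} if $\sum_vp_{a,u,v}>\theta$, and call $(a,v)$ heavy if $\sum_up_{a,u,v}>\theta$. Let $J_0$ be the set of tuples in which neither pair is heavy.

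\begin{lemma}\label{lm:light}
$w(J_0)=O(\sqrt\Lambda\,N^{k/4})$.
\end{lemma}

\begin{proof}
Each $s\in J_0$ has $p_s\le\theta\le1/N$. For each index $a$, place the tuples of $J_0$ that begin with $a$ into groups one at a time, closing a group when its mass reaches $1/N$. At most $N$ groups are closed and at most $N$ remain open. This partitions $J_0$ into at most $2N$ groups. Group $i$ has a common first index $a_i$ and mass $\mu_i\le2/N$.

Let $G_i$ be the $N^h\times N^h$ matrix whose $(u,v)$ entry is $\sqrt{p_s}\,g_s$ if $s=(a_i,u,v)$ is in group $i$, and $0$ otherwise. Let $\rho_i(u)$ be the sum of the variances in row $u$ of $G_i$, and $\rho_i'(v)$ the sum in column $v$. These sums are all at most $\theta$. Put $\xi(x)=(\chi_u(x))_u$ and $F_i=\xi^TG_i\xi$, a function of degree at most $k-1$. Two applications of Cauchy--Schwarz give
\begin{equation}\label{eq:cs}
\sum_{s\in J_0}\sqrt{p_s}\,g_s\,\pE\chi_s=\sum_i\pE[x_{a_i}F_i]\le\sum_i\sqrt{\pE F_i^2}\le\Big(2N\sum_i\pE F_i^2\Big)^{1/2}.
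\end{equation}

We next decouple the squares. Let $(G_i')$ be an independent copy of $(G_i)$, and let $F_i'=\xi^TG_i'\xi$. At every point $x$ of the cube, $\E F_i'(x)^2=\mu_i$, and $\sum_i\mu_i\le1$. Moreover, the family of pairs $\big((G_i+G_i')/\sqrt2,\,(G_i-G_i')/\sqrt2\big)$ has the same law as the family $(G_i,G_i')$. By Jensen's inequality,
\begin{equation}\label{eq:decouple}
\E\sup_{\pE}\sum_i\pE F_i^2\le1+\E\sup_{\pE}\sum_i\pE[F_i^2-F_i'^2]=1+2\,\E\sup_{\pE}\sum_i\pE[F_iF_i'].
\end{equation}

To bound the right hand side, define diagonal matrices indexed by pairs of $h$-tuples:
\[
R=N^{-k}I+\sum_i\diag(\rho_i)\otimes\diag(\rho_i),\qquad
R'=N^{-k}I+\sum_i\diag(\rho'_i)\otimes\diag(\rho'_i).
\]
Each has trace $N^{2h-k}+\sum_i\mu_i^2\le3/N$. Let $Y_i=R^{-1/2}(G_i\otimes G_i')R'^{-1/2}$ and $Z=\sum_iY_i$. Then
\[
\sum_iF_iF_i'=\big(R^{1/2}(\xi\otimes\xi)\big)^TZ\,\big(R'^{1/2}(\xi\otimes\xi)\big).
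\]
The entries of $\xi\otimes\xi$ are monomials of degree at most $k-1$, and so are unit vectors for $\pE$. It follows that, for every $\pE$,
\begin{equation}\label{eq:spectral}
\sum_i\pE[F_iF_i']\le\|Z\|\sqrt{\tr R\cdot\tr R'}\le3\|Z\|/N .
\end{equation}

The $Y_i$ are independent and have mean zero. Since $R'^{-1}\preceq N^kI$ and $\E G_iG_i^T=\diag(\rho_i)$,
\[
\sum_i\E Y_iY_i^T\preceq N^kR^{-1/2}\Big(\sum_i\diag(\rho_i)\otimes\diag(\rho_i)\Big)R^{-1/2}\preceq N^kI .
\]
Symmetrically, $\sum_i\E Y_i^TY_i\preceq N^kI$. By Lemma~\ref{lm:matrices}(b) and a union bound,
\[
\Pr\big[\max_i\|G_i\|^2\ge t\big]\le4N^{h+1}\exp(-t/(2\theta)),
\]
so $\E\max_i\|G_i\|^2=O(\theta\Lambda)$. As $\|Y_i\|\le N^k\|G_i\|\|G_i'\|$ and the two copies are independent,
\[
\big(\E\max_i\|Y_i\|^2\big)^{1/2}\le N^k\,\E\max_i\|G_i\|^2=O(N^k\theta\Lambda)=O(N^{k/2}).
\]
Lemma~\ref{lm:matrices}(c), with $C_M=O(\Lambda)$, now gives $\E\|Z\|=O(\Lambda N^{k/2})$. Combining \eqref{eq:cs}, \eqref{eq:decouple} and \eqref{eq:spectral} with Jensen's inequality, we conclude that
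\[
w(J_0)\le\sqrt{2N+12\,\E\|Z\|}=O\big(\sqrt\Lambda\,N^{k/4}\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:width}]
Only odd $k$ remains. There are at most $1/\theta$ heavy pairs of each kind. For tuples in which $(a,u)$ is heavy, factor $\chi_s=(x_a\chi_u)\chi_v$ and apply Lemma~\ref{lm:bilinear}. These tuples contribute at most $3\sqrt{1/\theta+N^h}=O(\sqrt\Lambda\,N^{k/4})$. The other tuples outside $J_0$ have $(a,v)$ heavy, and are handled symmetrically. Lemma~\ref{lm:light} bounds the contribution of $J_0$.
\end{proof}

\section{Worst Case Error and Boosting}

Let $y^*=(\avg_D\chi_s)_{s\in\queries}\in L$. Let $W\ge1$ denote the bound of Theorem~\ref{thm:width}, so that $\ell^*(P^{1/2}L)\le W$ for every distribution $p$.

\subsection{Generalization from Mean Width}

Boosting for queries~\cite{DRV} needs a fit to a sample of queries to remain accurate on the distribution from which they were drawn. For fits in $L$, this follows from the width bound.

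\begin{lemma}\label{lm:gen}
Let $s_1,\dots,s_\kappa$ be drawn independently from any distribution $p$ on $\queries$. Then
\[
\E\sup_{y\in L}\Big(\sum_sp_s|y_s-y^*_s|-\frac1\kappa\sum_{j=1}^\kappa|y_{s_j}-y^*_{s_j}|\Big)\le\frac{3W}{\sqrt\kappa}.
\]
\end{lemma}

\begin{proof}
Let $\sigma_j$ be independent uniform signs. By symmetrization, the left hand side is at most $\frac2\kappa\E\sup_y\sum_j\sigma_j|y_{s_j}-y^*_{s_j}|$. By the contraction principle for $1$-Lipschitz maps, this is at most $\frac2\kappa\E\sup_y\sum_j\sigma_jy_{s_j}$; see~\cite[Lemmas 26.2 and 26.9]{SSBD} for both steps. By Jensen's inequality, replacing the signs by standard Gaussians costs a factor of at most $\sqrt{\pi/2}$. For a fixed sample, the resulting expected supremum equals $\sqrt\kappa\,\ell^*(\tilde P^{1/2}L)\le\sqrt\kappa\,W$, where $\tilde P$ is the diagonal matrix of the empirical distribution. Finally, $2\sqrt{\pi/2}\le3$.
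\end{proof}

\subsection{Putting It Together}

Let $T$ be the least odd integer with $T\ge4\ln(nN^k)$, and set
\[
\eta=\sqrt{7cWT^{3/2}/n},\qquad\lambda=48\eta,\qquad\kappa=\lceil W^2/\eta^2\rceil .
\]
If $\eta>1$, answering $0$ to every query has error at most $n\eta$, which meets the bound below. So assume $\eta\le1$, in which case $\kappa\le2W^2/\eta^2\le Wn$.

\begin{algorithm}[ht]
\caption{\boost}
\begin{algorithmic}
\REQUIRE \emph{(Private)} database $D$, with normalized answers $y^*$.
\FOR{$t=1$ \TO $T$}
\STATE Draw $s_1,\dots,s_\kappa$ independently from $p^{(t)}$, where $p^{(t)}_s\propto\exp\big(\sum_{t'<t}b^{(t')}_s\big)$.
\STATE Let $\tilde y_j=y^*_{s_j}+\eta g_j$, with independent standard Gaussians $g_j$.
\STATE Find $y^{(t)}\in L$ that minimizes $\frac1\kappa\sum_j|y_{s_j}-\tilde y_j|$ to within $\eta$.
\STATE Let $b^{(t)}_s=\min\{1,\,|y^{(t)}_s-y^*_s|/\lambda\}$ for all $s\in\queries$ (these values are not released).
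\ENDFOR
\STATE \textbf{Output} $n\hat y$, where $\hat y$ is the coordinatewise median of $y^{(1)},\dots,y^{(T)}$.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:worst}]
The running time of \boost\ is $\poly(n,d^k)$, because $L$ is efficient and $\kappa\le Wn$.

For privacy, regard the samples $s_j$ and the values $\tilde y_j$ of all rounds as released. The points $y^{(t)}$ and the output are functions of them. Fix everything released so far. Changing one row of $D$ changes each $y_s^*$ by at most $2/n$, and so changes each exponent in $p^{(t)}$ by at most $2T/(n\lambda)$. Each sample is therefore $(4T/(n\lambda),0)$-differentially private, and each $\tilde y_j$ is $2/(n\eta)^2$-zCDP. By Lemma~\ref{lm:zcdp}, the whole algorithm is $\rho$-zCDP with
\[
\rho=\kappa T\Big(\frac{8T^2}{n^2\lambda^2}+\frac2{n^2\eta^2}\Big)\le\frac{3\kappa T^3}{n^2\eta^2}\le\frac{6W^2T^3}{n^2\eta^4}=\frac6{49c^2}\le\frac1{8c^2}.
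\]

For accuracy, condition on the rounds before round $t$. Since $y^*\in L$, the triangle inequality gives
\[
\frac1\kappa\sum_j|y^{(t)}_{s_j}-y^*_{s_j}|\le\eta+\frac2\kappa\sum_j|\tilde y_j-y^*_{s_j}|,
\]
and the right hand side has expectation at most $3\eta$. By Lemma~\ref{lm:gen}, $\E\sum_sp^{(t)}_s|y^{(t)}_s-y^*_s|\le6\eta$. Hence $\E\sum_sp_s^{(t)}b_s^{(t)}\le1/8$.

Consider the potential $\Psi_t=\sum_s\exp(\sum_{t'\le t}b^{(t')}_s)$. Since $e^b\le1+2b$ on $[0,1]$, we have $\Psi_t\le\Psi_{t-1}(1+2\sum_sp_s^{(t)}b_s^{(t)})$. Therefore $\E\Psi_T\le N^k(5/4)^T\le N^ke^{T/4}$.

If $|\hat y_s-y^*_s|>\lambda$ for some $s$, then $b_s^{(t)}=1$ in at least half of the rounds, and so $\Psi_T\ge e^{T/2}$. By Markov's inequality, this has probability at most $N^ke^{-T/4}\le1/n$. As $\hat y$ and $y^*$ both lie in $[-1,1]^\queries$,
\[
\E\max_s\,n|\hat y_s-y^*_s|\le n\lambda+2=O\big(\sqrt{cnW}\,T^{3/4}\big)=O\big(\sqrt{cn}\;d^{k/8}\log(nd^k)\big).
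\]
In the last step we used $N^k\le e\,d^k$, which holds because $k\le d$. By the first identity in~\eqref{eq:fourier}, every $k$-way marginal is an average of signed parities. The marginals thus inherit the same error bound.
\end{proof}

\section{Conclusion}

For product distributions on queries, the $d^{k/4}$ threshold of earlier mechanisms is not a limit of efficient private computation. It can be avoided by compressing the rows before any large table is perturbed.

Two questions remain open. The first is whether error $O(\sqrt n\,d^{1/4})$ is achievable in polynomial time for product distributions when $n$ is much larger than $d$. Our extra term arises when two compressed factors are merged, a step that treats their tensor product as an arbitrary vector. The second is whether the exponent $k/8$ in Theorem~\ref{thm:worst} can be lowered for $k\ge3$. Boosting produces distributions with no product structure, so \sweep\ cannot serve directly as its base mechanism.

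\end{document}
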